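\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathrm U}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dd}{\mathbf d}
\newcommand{\Fd}{F_{\dd}}
\title{The Diameter of Normal Homogeneous\\ Flag and Stiefel Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
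\maketitle

\begin{abstract}
Let $\Fd=\UU(N)/\prod_i\UU(d_i)$ carry its normal metric, and let $d=\max_i d_i$. We prove that
$N-2d^2/N<3\diam(\Fd)^2/\pi^2\le N-d^2/N$,
with equality exactly when the blocks can be collected into groups of dimension $d$. We obtain the exact diameter for a larger class, which contains all flag manifolds with at most three blocks. We also determine the diameter of $G/T$ for every compact simple group other than $\Sp(n)$, $n\ge3$, and the diameter of every connected real Stiefel manifold for all metrics between the canonical and the Euclidean one.
\end{abstract}

\section{Introduction and the main theorem}

Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $H$ be a closed subgroup. The \emph{normal metric} on $G/H$ makes $G\to G/H$ a Riemannian submersion. Its diameter is the radius of the smallest ball about the identity that meets every coset:
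\begin{equation}\label{eq:diam}
 \diam(G/H)=\max_{x\in G}\ \min_{h\in H}\dist(e,xh).
\end{equation}

For symmetric spaces, \eqref{eq:diam} reduces to a computation in a maximal flat \cite{Sakai,Yang}. Few other cases are known, the Berger spheres being one \cite{Podobryaev}. For flag and Stiefel manifolds the inner minimum is already difficult, and it is treated numerically \cite{MKP,Nguyen}. Wang and Lim proved that the distance on a Stiefel manifold has no closed form in general \cite{WangLim}. Mataigne, Absil and Miolane studied the problem of bounding that distance sharply, and found the diameter for the Euclidean metric \cite{MAM}. We know of no earlier determination of the diameter for the canonical Stiefel metric or for the nonsymmetric flag manifolds considered below, although the case $\UU(N)/T$ is elementary and may be folklore.

Our method comes from the counterexamples of Yan and Zhang to Wolf's Homogeneity Conjecture \cite{YZ}. They evaluate the inner minimum in \eqref{eq:diam} on certain cosets in two steps. The block structure of $H$ forces spectral properties on every element of the coset, which gives a lower bound. A block matrix adapted to the coset then gives an upper bound. We use the first step to find farthest cosets. For the second step we must handle all cosets, so we construct a circle of adapted representatives and compute their average distance from the identity.

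Fix an orthogonal decomposition $\C^N=V_1\oplus\dots\oplus V_m$ with $m\ge2$ and $d_i=\dim V_i\ge1$. Number the blocks so that $d=d_1$ is the largest dimension, and put
\[
 H=\prod_{i=1}^m\UU(V_i),\qquad \Fd=\UU(N)/H.
\]
We use the normal metric induced by $Q(X,Y)=-\tr(XY)$. Lengths for the negative Killing form of $\mathrm{SU}(N)$ are $\sqrt{2N}$ times larger. Write $N=qd+s$ with $0\le s<d$, and set
\[
 \Delta=\frac{\pi^2}{3}\Bigl(N-\frac{d-s}{q}-\frac{s}{q+1}\Bigr).
\]
A \emph{grouping} is a partition of the set of blocks. The dimension of a group is the sum of the dimensions of its blocks.

\begin{theorem}\label{thm:main}
The following statements hold for every $\dd$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item We have
\[
 \diam(\Fd)^2\le\Delta\le\frac{\pi^2}{3}\Bigl(N-\frac{d^2}{N}\Bigr).
\]
\item We have
\[
 \diam(\Fd)^2\ge\frac{\pi^2}{3}\Bigl(N-\frac{d(2d-1)}{N}\Bigr).
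\]
Suppose that there is a grouping in which all groups have dimension at most $d$, and all but at most two have dimension $d$. Then $\diam(\Fd)^2=\Delta$.
\item The equality $\diam(\Fd)^2=\frac{\pi^2}{3}(N-d^2/N)$ holds if and only if there is a grouping in which all groups have dimension $d$.
\end{enumerate}
\end{theorem}

Part (iii) shows that the diameter depends on a bin-packing problem, so a simple formula for all $\dd$ is not to be expected; see Corollary~\ref{cor:np}. When the hypothesis in (ii) fails, we do not determine the exact value.

Section~2 proves the upper bound. Section~3 constructs the distant cosets and treats equality. Section~4 computes the diameters of Stiefel manifolds and of the full flag manifolds $G/T$. For $\Sp(n)/T$ with $n\ge3$ we obtain only two bounds on the squared diameter, whose ratio is $1-1/(4n^2)$.

\section{Adapted representatives and proof of Theorem 1.1 (i)}

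For a unitary matrix $U$ with eigenvalues $e^{i\theta_j}$, $|\theta_j|\le\pi$, put $\ell(U)^2=\sum_j\theta_j^2$. Then $\ell(U)$ is the distance from $I$ to $U$, and
\begin{equation}\label{eq:quot}
 \dist(H,UH)=\min_{h\in H}\ell(Uh).
\end{equation}
We write $\|\cdot\|$ for the operator norm, and $\Av$ for the average over $\zeta$ in the unit circle.

\begin{lemma}\label{lem:log}
For $U\in\UU(N)$ and $\mu>0$,
\[
 \ell(U)^2=\frac{N\pi^2}{3}-4\int_0^1\log|\det(I+rU)|\,\frac{dr}{r},
 \qquad
 4\int_0^1\log(1+r^\mu)\,\frac{dr}{r}=\frac{\pi^2}{3\mu}.
\]
\end{lemma}
\begin{proof}
For $|\theta|\le\pi$, termwise integration gives
\[
 \int_0^1\log|1+re^{i\theta}|\,\frac{dr}{r}
 =\sum_{k\ge1}\frac{(-1)^{k-1}\cos k\theta}{k^2}
 =\frac{\pi^2}{12}-\frac{\theta^2}{4}.
\]
Sum over the eigenvalues for the first formula. For the second, take $\theta=0$ and substitute $r^\mu$ for $r$.
\end{proof}

Relative to $V_1\oplus V_1^\perp$, write
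\[
 U=\begin{pmatrix}A&B\\C&D\end{pmatrix},
 \qquad \Theta(z)=zA-z^2B(I+zD)^{-1}C.
\]
Up to normalization, $\Theta$ is the characteristic function of operator model theory \cite{NF}. Its Taylor coefficients describe first returns to $V_1$, an interpretation developed in \cite{BGVW}. The next lemma is classical. Let $P$ be the orthogonal projection onto $V_1$.

\begin{lemma}\label{lem:theta}
\begin{enumerate}[label=(\alph*),leftmargin=2.1em]
\item The rational function $\Theta$ has no pole in the closed unit disk. It satisfies $\|\Theta(z)\|\le|z|$ there, and it is unitary on the unit circle.
\item For $|z|<1$ and $u\in\UU(V_1)$,
\[
 \det\bigl(I+zU\diag(u,I)\bigr)=\det(I+zD)\det(I+\Theta(z)u).
\]
Moreover, $P(I+zU)^{-1}|_{V_1}=(I+\Theta(z))^{-1}$.
\item The product $\det(I+zD)\det\Theta(z)$ is a polynomial of degree $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in V_1$ put $y=-z(I+zD)^{-1}Cx$. Then $zU(x,y)=(\Theta(z)x,-y)$, and so
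\[
 |\Theta(z)x|^2=|z|^2|x|^2-(1-|z|^2)|y|^2.
\]
Thus $\|\Theta(z)\|\le|z|$ in the open disk, which excludes poles on the circle. The same identity shows that $\Theta$ is unitary at all but finitely many points of the circle, hence at all of them. Part (b) is the Schur complement formula. By that formula, the product in (c) equals $\det(zU+I-P)$, whose leading term is $z^N\det U$.
\end{proof}

Define $\mu_1=\dots=\mu_{d-s}=q$ and $\mu_{d-s+1}=\dots=\mu_d=q+1$. Then
\[
 \sum_j\mu_j=N,\qquad \Delta=\frac{\pi^2}{3}\Bigl(N-\sum_j\frac1{\mu_j}\Bigr).
\]

\begin{proposition}\label{prop:mean}
For $0<\rho<1$,
\[
 \Av\log\det\bigl(I+\Theta(\rho\zeta)\Theta(\rho\zeta)^*\bigr)
 \ge\sum_{j=1}^d\log(1+\rho^{2\mu_j}).
\]
If $s=0$ and equality holds, then $\|\Theta(z)\|=\rho^q$ for all $|z|=\rho$.
\end{proposition}
\begin{proof}
We use Birkhoff's factorization theorem \cite[Chapter~I]{CG}. A rational matrix function that is finite and invertible on the unit circle can be written as
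\[
 \Theta=\Theta_-\diag(z^{\kappa_1},\dots,z^{\kappa_d})\,\Theta_+,
 \qquad \kappa_1\le\dots\le\kappa_d,\quad\kappa_j\in\mathbb Z.
\]
Here $\Theta_+^{\pm1}$ are rational without poles in $|z|\le1$, and $\Theta_-^{\pm1}$ are rational without poles in $1\le|z|\le\infty$. The sum of the $\kappa_j$ is the winding number of $\det\Theta$, which is at most $N$ by Lemma~\ref{lem:theta}. The $j$th column of $\Theta\Theta_+^{-1}=\Theta_-\diag(z^{\kappa_j})$ has no finite pole and grows at most like $|z|^{\kappa_j}$. It is therefore a polynomial of degree at most $\kappa_j$.

Fix $k\le d$ and put $K=\kappa_1+\dots+\kappa_k$. We claim that $K\le\mu_1+\dots+\mu_k$. This is clear if $\kappa_k\le q$. Otherwise $\kappa_j\ge\mu_j$ for all $j>k$, and the claim follows from $\sum\kappa_j\le N$.

Let $f$ be the exterior product of the first $k$ columns of $\Theta_+^{-1}$. Then $g=(\wedge^k\Theta)f$ is a polynomial of degree at most $K$, and $|g|=|f|$ on the unit circle. The functions $\log|f(z)|$ and $\log|z^Kg(1/z)|$ are subharmonic, in the disk and in the plane respectively. Hence
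\[
 \Av\log|f(\rho\zeta)|\le\Av\log|f(\zeta)|,\qquad
 \Av\log|g(\rho\zeta)|\ge\Av\log|g(\zeta)|+K\log\rho.
\]
Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $\Theta(\rho\zeta)$, and put $\lambda_j=\Av\log\sigma_j$. Since $|g|\le\sigma_1\cdots\sigma_k|f|$ at $\rho\zeta$, we obtain
\[
 \lambda_1+\dots+\lambda_k\ge(\mu_1+\dots+\mu_k)\log\rho\qquad(1\le k\le d).
\]
Thus $(\lambda_j)$ weakly majorizes $(\mu_j\log\rho)$. The function $\varphi(x)=\log(1+e^{2x})$ is increasing and strictly convex. Jensen's inequality and the weak majorization inequality \cite[Chapter~II]{Bhatia} give
\[
 \Av\sum_j\varphi(\log\sigma_j)\ge\sum_j\varphi(\lambda_j)\ge\sum_j\varphi(\mu_j\log\rho),
\]
which is the assertion.

Suppose that $s=0$. With $(j,\zeta)$ uniformly distributed, $\log\sigma_j$ has mean at least $q\log\rho$. By strict convexity and monotonicity, equality forces $\log\sigma_j$ to be identically $q\log\rho$.
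\end{proof}

\textbf{Proof of Theorem~\ref{thm:main} (i).}
Fix $U\in\UU(N)$.

\emph{A circle of representatives.} For $|\zeta|=1$ put
\[
 U_\zeta=\zeta\,U\diag(\Theta(\zeta)^*,I)\in UH.
\]
This choice gives $U_\zeta\diag(-I_d,I)$ a $(-1)$-eigenspace of dimension at least $d$. In that sense $U_\zeta$ is one block reflection away from a forced eigenspace. For $0<r<1$, Lemma~\ref{lem:theta} gives
\[
 \det(I+rU_\zeta)=\det(I+r\zeta D)\det\bigl(I+\Theta(r\zeta)\Theta(\zeta)^*\bigr).
\]
As $\|rD\|<1$, we have $\Av\log|\det(I+r\zeta D)|=0$.

\emph{Moving the circle.} The function $z\mapsto\Theta(rz)\Theta(1/\bar z)^*$ is holomorphic on the annulus $1\le|z|\le1/r$. Its norm there is at most $r|z|\cdot|z|^{-1}<1$. Therefore
\[
 \log\bigl|\det\bigl(I+\Theta(rz)\Theta(1/\bar z)^*\bigr)\bigr|
\]
is the real part of a single-valued holomorphic function, and it has the same mean on all circles of the annulus. Put $\rho=\sqrt r$. At $z=\zeta/\rho$, both $rz$ and $1/\bar z$ equal $\rho\zeta$. Comparing the circles $|z|=1$ and $|z|=1/\rho$ yields
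\begin{equation}\label{eq:shift}
 \Av\log|\det(I+rU_\zeta)|=\Av\log\det\bigl(I+\Theta(\rho\zeta)\Theta(\rho\zeta)^*\bigr).
\end{equation}

\emph{Integration.} By Proposition~\ref{prop:mean}, the right side of \eqref{eq:shift} is at least $\sum_j\log(1+r^{\mu_j})$. The bound $\bigl|\log|\det(I+rU_\zeta)|\bigr|\le-N\log(1-r)$ justifies Fubini's theorem in Lemma~\ref{lem:log}. We conclude that
\begin{equation}\label{eq:average}
 \dist(H,UH)^2\le\Av\,\ell(U_\zeta)^2\le\frac{\pi^2}{3}\Bigl(N-\sum_j\frac1{\mu_j}\Bigr)=\Delta.
\end{equation}
Finally, $\sum_j1/\mu_j\ge d^2/N$ by the Cauchy--Schwarz inequality, with equality exactly when $s=0$.
\qed

\section{Forced return times and the farthest cosets}

Choose an orthonormal basis $e_0,\dots,e_{N-1}$ in which each block is spanned by consecutive vectors, with $V_1$ first. Let $S$ be the cyclic shift $e_j\mapsto e_{j+d}$, with indices modulo $N$.

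\textbf{Proof of Theorem~\ref{thm:main} (ii).}
Let $h\in H$ be arbitrary, and form $D$ and $\Theta$ for $U=Sh$.

\emph{Paths.} Expand products of the blocks $A,B,C,D$ as sums over paths of basis indices. One step of $U$ first moves an index within its block and then adds $d$. Before reduction modulo $N$, the index therefore increases by at least $1$ and at most $2d-1$. When it first reaches $N$ it lies in $[N,N+d-1]$, so the path is then in $V_1$. It follows that $D$ is nilpotent, and hence $\det(I+zD)=1$.

Up to sign, the coefficient of $z^k$ in $\Theta$ is $A$ for $k=1$ and $BD^{k-2}C$ for $k\ge2$. It vanishes unless some path starting in $V_1$ first returns there at time $k$. By Lemma~\ref{lem:theta} and Weyl's inequality \cite[Chapter~II]{Bhatia},
\begin{equation}\label{eq:weyl}
 |\det(I+rU)|=|\det(I+\Theta(r))|\le\prod_{j=1}^d\bigl(1+\sigma_j(\Theta(r))\bigr).
\end{equation}

\emph{The general bound.} After $k$ steps, a path from $V_1$ has index at most $k(2d-1)$. Thus $\Theta$ vanishes at $0$ to an order $k_0\ge N/(2d-1)$. The maximum principle gives $\|\Theta(r)\|\le r^{k_0}$. Lemma~\ref{lem:log} and \eqref{eq:weyl} now show that
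\[
 \ell(Sh)^2\ge\frac{\pi^2}{3}\Bigl(N-\frac d{k_0}\Bigr)\ge\frac{\pi^2}{3}\Bigl(N-\frac{d(2d-1)}{N}\Bigr).
\]
Since $h$ is arbitrary, the first assertion follows from \eqref{eq:quot}.

\emph{The exact value.} Suppose that there are $k$ groups of dimension $d$, one of them being $V_1$, and two further groups of dimensions $b,c$ with $0\le b,c<d$. Order the basis by groups, with those of dimension $d$ first. Until it returns, a path moves to a strictly later group at each step, and it visits every group of dimension $d$.

If $b+c<d$, merge the last two groups. Then $q=k$, and the return time is $k$ or $k+1$. If $b+c\ge d$, then $q=k+1$. In this case the path must visit one or both of the last two groups, so the return time is $k+1$ or $k+2$. In both cases
\[
 \Theta(z)=z^qX+z^{q+1}Y
\]
for constant matrices $X,Y$. Unitarity on the circle gives $X^*X+Y^*Y=I$ and $XY^*=0$. Hence $X^*X$ and $Y^*Y$ are complementary orthogonal projections, and
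\[
 \Theta(z)=\Theta(1)\,(z^qX^*X+z^{q+1}Y^*Y).
\]
By Lemma~\ref{lem:theta}(c), $\det\Theta$ has degree $N$, so $Y$ has rank $s$. The singular values of $\Theta(r)$ are therefore $r^{\mu_1},\dots,r^{\mu_d}$, whatever $h$ is. Lemma~\ref{lem:log} and \eqref{eq:weyl} give $\ell(Sh)^2\ge\Delta$. Together with part (i), this proves that $\diam(\Fd)^2=\Delta$.
\qed

\medskip
\textbf{Proof of Theorem~\ref{thm:main} (iii).}
Sufficiency is contained in part (ii). Conversely, assume equality. Then $s=0$, and some coset $UH$ has squared distance $\Delta$ from $H$.

\emph{No early return.} Apply the proof of part (i) to any representative $Uh$ of this coset. Both inequalities in \eqref{eq:average} are equalities. So equality holds in Proposition~\ref{prop:mean} for almost every $\rho$, and the function $\Theta$ of $Uh$ vanishes at $0$ to order at least $q$. Lemma~\ref{lem:theta}(b) gives
\begin{equation}\label{eq:noreturn}
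 P(Uh)^kP=0\qquad(1\le k<q,\ h\in H).
\end{equation}
In particular, the spaces $W_j=U^jV_1$, $0\le j<q$, are mutually orthogonal. They span $\C^N$ because $N=qd$. The space $U^qV_1$ is orthogonal to $W_1,\dots,W_{q-1}$, and so $U^qV_1=V_1$.

\emph{Each block lies in one $W_j$.} Let $v\in V_i$, and put $v_j=PU^{-j}v$ for $0\le j<q$. Then $v_j=0$ exactly when $v\perp W_j$. Take $h=\exp(i\varepsilon vv^*)$ in \eqref{eq:noreturn} and differentiate at $\varepsilon=0$. Since $U^q$ commutes with $P$, we obtain
\[
 0=\sum_{j=0}^{k-1}PU^{k-j}vv^*U^jP=U^q\sum_{j=0}^{k-1}v_{j+q-k}\,v_j^*
 \qquad(1\le k<q).
\]
Suppose that at least two of the $v_j$ are nonzero. Let $a<b$ be the least and greatest such indices, and take $k=q-(b-a)$. The last sum then reduces to $v_bv_a^*\ne0$, a contradiction.

Thus every vector of $V_i$ lies in some $W_j$. A vector space over $\C$ is not a finite union of proper subspaces, so $V_i$ lies in a single $W_j$. The spaces $W_j$ define the required grouping.
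\qed

\begin{corollary}
If there are $q$ blocks, all of dimension $d$, then
\[
 \diam\bigl(\UU(qd)/\UU(d)^q\bigr)=\pi\sqrt{\frac{d(q^2-1)}{3q}}.
\]
If $\dd=(d,b,c)$ with $b,c\le d$, then
\[
 \diam(\Fd)^2=
 \begin{cases}
 \pi^2(b+c)/2,&b+c\le d,\\
 \pi^2(2d+7b+7c)/18,&b+c\ge d.
 \end{cases}
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} (ii) applies with each block as its own group. Substitute $N$ and $d$ into $\Delta$.
\end{proof}

The diameter is not a function of $N$ and $d$ alone. For $\dd=(3,3,3)$ and $(3,2,2,1,1)$ its square is $8\pi^2/3$, while for $(3,2,2,2)$ it is strictly smaller.

\begin{corollary}\label{cor:np}
Given $\dd$, it is NP-complete to decide whether $\diam(\Fd)^2=\frac{\pi^2}{3}(N-d^2/N)$, even if the $d_i$ are written in unary.
\end{corollary}
\begin{proof}
A grouping is a certificate. The problem 3-\textsc{Partition} asks whether integers $a_1,\dots,a_{3k}\in(d/4,d/2)$ with sum $kd$ can be divided into groups with sum $d$. It is strongly NP-complete \cite{GJ}. Apply Theorem~\ref{thm:main} (iii) to $\dd=(d,a_1,\dots,a_{3k})$.
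\end{proof}

\section{Stiefel and full flag manifolds}

On $V_p(\R^n)=\{X\in\R^{n\times p}:X^TX=I_p\}$ consider the metrics of \cite{HMS},
\[
 g_\beta(\xi,\xi)=\tr(\xi^T\xi)-(1-\beta)\tr(\xi^TXX^T\xi).
\]
The Euclidean metric is $g_1$. The canonical metric $g_{1/2}$ is the normal metric on $\SO(n)/\SO(n-p)$ induced by $-\frac12\tr(\Omega\Omega')$.

\begin{theorem}
For $1\le p<n$ and $\frac12\le\beta\le1$,
\[
 \diam\bigl(V_p(\R^n),g_\beta\bigr)^2=
 \begin{cases}
 \pi^2\beta p,&p\text{ even},\\
 \pi^2(\beta p+1-\beta),&p\text{ odd}.
 \end{cases}
\]
The diameter is attained by the pair $X,-X$.
\end{theorem}
\begin{proof}
Put $k=\lceil p/2\rceil$. The metric is the convex combination
\[
 g_\beta=(2\beta-1)g_1+(2-2\beta)g_{1/2},
\]
and the asserted value is $(2\beta-1)p\pi^2+(2-2\beta)k\pi^2$. We estimate the two energies separately for curves parametrized by $[0,1]$.

On a curve from $X$ to $-X$, each column travels to its antipode. So the $g_1$-energy is at least $p\pi^2$. Any $R\in\SO(n)$ with $RX=-X$ has the eigenvalue $-1$ with even multiplicity at least $p$, hence at least $2k$. As in \cite{YZ}, the $g_{1/2}$-energy is then at least $k\pi^2$. This proves the lower bound.

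Given $X$ and $Y$, a product of at most $p$ reflections carries $X$ to $Y$, one column at a time. If the number of factors is odd, compose with a reflection fixing $Y$, which exists because $n>p$. We obtain $R\in\SO(n)$ with $RX=Y$ and $\operatorname{rank}(R-I)\le2k$. Thus $R=e^\Omega$, where $\Omega$ is skew-symmetric with at most $k$ nonzero rotation angles, each at most $\pi$. The curve $e^{t\Omega}X$ has $g_1$-energy at most $p\|\Omega\|^2\le p\pi^2$. Its $g_{1/2}$-energy is at most $-\frac12\tr\Omega^2\le k\pi^2$.
\end{proof}

For even $p$ and the canonical metric, this value agrees, after rescaling, with the displacement in \cite[Corollary~4.1]{YZ}. Their involution therefore sends every point to a farthest point.

\paragraph{Full flag manifolds.}
Let $G$ be compact, connected and simple, with maximal torus $T$. Normalize the metric so that the short coroots have squared length $2$, with $\exp(2\pi x)=e$ for every coroot $x$. Write
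\[
 \diam(G/T)=2\pi R.
\]
The number $R$ depends only on the Lie algebra. The distance from the identity to $U$ is $\ell(U)$ in $\mathrm{SU}(n)$ and in $\Sp(n)\subset\mathrm{SU}(2n)$. It is $\ell(U)/\sqrt2$ in $\SO(n)$, $n\ge5$.

\begin{theorem}
The values of $R^2$ are those in Table~\ref{tab:flags}. For type $C_n$,
\[
 \frac n6-\frac1{24n}\le R^2\le\frac n6.
\]
\end{theorem}

\begin{table}[htbp]
\centering
\caption{The value of $R^2=\diam(G/T)^2/4\pi^2$.}\label{tab:flags}
\small
\begin{tabular}{@{}llll@{}}
\toprule
Type&$R^2$&Type&$R^2$\\
\midrule
$A_n$&$n(n+2)/(12(n+1))$&$G_2$&$1/2$\\
$B_n$, $n\ge3$ odd&$(n+1)/8$&$F_4$&$2/3$\\
$B_n$, $n\ge2$ even&$(2n+1)/16$&$E_6$&$2/3$\\
$D_n$, $n\ge4$ even&$n/8$&$E_7$&$7/8$\\
$D_n$, $n\ge3$ odd&$(2n-1)/16$&$E_8$&$1$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Type $A_n$ is covered by Theorem~\ref{thm:main}. For the other types we first exhibit cosets whose spectrum is forced, and then bound all cosets.

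\emph{Lower bounds in classical types.} In $\SO(2n)$, with $n$ even, let $w$ be a reflection in each of the $n$ coordinate planes. Every element of $wT$ has $n$ eigenvalues $-1$, so $4\pi^2R^2\ge n\pi^2/2$.

For odd $n$, use reflections in the first $n-2$ planes. On the last two use a block $\left(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\right)$, with $a,b\in\mathrm O(2)$ and $\det(ab)=-1$. Throughout $wT$ this block has characteristic polynomial $z^4-1$. Hence $4\pi^2R^2\ge(n-1)\pi^2/2+\pi^2/4$.

For $B_n$, take the element just constructed for $D_{n+1}$, and delete the fixed coordinate of one reflection block $\diag(-1,1)$. The resulting coset in $\SO(2n+1)$ has the same nonzero angles. For $C_n$, every representative of a Coxeter element has characteristic polynomial $z^{2n}+1$. Lemma~\ref{lem:log} gives $\ell^2=\frac{\pi^2}3(2n-\frac1{2n})$ on this coset.

\emph{Lower bounds in exceptional types.} Work in the adjoint group, with coweight lattice $P^\vee$. The distance from $e$ to $\exp(2\pi x)$ is $2\pi\dist(x,P^\vee)$. If a Weyl group element $w$ has no nonzero fixed vector, then $t\mapsto t^{-1}w(t)$ maps $T$ onto $T$. All representatives of $w$ are then conjugate.

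For $G_2,F_4,E_6,E_7,E_8$ there are such elements of orders $2,3,3,2,2$, respectively. Their representatives have centralizers of types $2A_1$, $2A_2$, $3A_2$, $A_7$, $D_8$ \cite{RLYG}. In each case exactly one point $v$ of the closed fundamental alcove has this centralizer type. It is a vertex, and
\[
 |v|^2=\tfrac12,\ \tfrac23,\ \tfrac23,\ \tfrac78,\ 1,
\]
respectively. Every translate $v-\lambda$, $\lambda\in P^\vee$, has the same type, so it lies in the affine Weyl orbit of $v$. Points of the alcove have least norm in their orbits. Therefore $\dist(v,P^\vee)=|v|$, and $R\ge|v|$.

\emph{Upper bounds for $D_n$ and $E_n$.} The diameter of $G/T$ is at most that of the adjoint group. So $R$ is at most the covering radius of $P^\vee$. The squared covering radii of $D_n^*$, $E_6^*$, $E_7^*$ and $E_8$ are the entries of the table \cite[Chapter~4]{CS}.

\emph{Upper bound for $B_n$.} Let $g\in\SO(2n+1)$, $\tilde g=\diag(g,1)$ and $t=\diag(-I_{2n},1)\in T$. The maps $gt$ and $-g$ agree on a hyperplane $L$. For $0<\alpha<\pi$, let $E$ be the real invariant subspace of $gt$ belonging to the eigenvalues $e^{i\theta}$ with $|\theta|>\alpha$. For nonzero $x\in E\cap L$ we have $\langle-gx,x\rangle<|x|^2\cos\alpha$. By the min-max principle, $-g$ has at least $\dim E-1$ such eigenvalues, and $-\tilde g$ has at least $\dim E$. This is the hyperplane count of \cite{YZ}, applied at every angle.

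It follows that $\ell(gt)\le\ell(-\tilde g)$. Since also $\ell(g)=\ell(\tilde g)$, the distance from $T$ to $gT$ is at most the diameter of $\SO(2n+2)/\{\pm I\}$. This is the value for $D_{n+1}$.

\emph{Upper bound for $C_n$.} Fix $g\in\Sp(n)$ and $0<r<1$. For $t=\diag(t_1,\bar t_1,\dots,t_n,\bar t_n)$ with $|t_j|\le1$, put $p(t)=\det(I+rgt)>0$. Schur complements of quaternionic matrices are quaternionic. As a function of one $t_j$, the number $p(t)$ is therefore its value at $t_j=0$ multiplied by
\[
 \det\left(I+\begin{pmatrix}a&-\bar b\\b&\bar a\end{pmatrix}\begin{pmatrix}t_j&0\\0&\bar t_j\end{pmatrix}\right)
 =|1+at_j|^2+|bt_j|^2,
\]
for some $a,b\in\C$. The logarithm of this factor has nonnegative mean over $|t_j|=1$. Averaging in one variable after another gives $\int_T\log p\ge0$. By Lemma~\ref{lem:log}, some $t\in T$ has $\ell(gt)^2\le2n\pi^2/3$.

\emph{Upper bound for $G_2$.} Let $\chi$ be the character of degree $7$, and let $v$ be a unit vector of weight zero. The mean of $\chi$ over $gT$ is $\langle gv,v\rangle\ge-1$. So some element of the coset has $\chi\ge-1$.

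Its conjugate in the alcove has rotation angles $\theta_1=\theta_2+\theta_3$, where $\theta_2\ge\theta_3\ge0$ and $\theta_1+\theta_2\le2\pi$. Its squared distance from $e$ is $\sum\theta_i^2$, and
\[
 1+\chi=8\prod_{i=1}^3\cos(\theta_i/2).
\]
If $\theta_1>\pi$, then $\theta_2,\theta_3<\pi$ and the product is negative. Hence $\theta_1\le\pi$, and $\sum\theta_i^2\le2\theta_1^2\le2\pi^2$.

\emph{Upper bound for $F_4$.} Let $\chi$ be the character on the $27$-dimensional Albert algebra. The zero weight space is spanned by the three diagonal idempotents $\epsilon_i$. The mean of $\chi$ over $gT$ is $\sum_i\langle g\epsilon_i,\epsilon_i\rangle$. This is nonnegative, because idempotents in a Euclidean Jordan algebra have nonnegative inner products \cite[Chapter~III]{FK}. So some element of the coset has $\chi\ge0$.

In the standard coordinates $\theta=2\pi x$, the alcove is
\[
 \theta_2\ge\theta_3\ge\theta_4\ge0,\qquad
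 \theta_2+\theta_3+\theta_4\le\theta_1\le2\pi-\theta_2.
\]
With $c_i=\cos(\theta_i/2)$, we have $\chi=4\sum c_i^2-5+16c_1c_2c_3c_4$. We must show that $\chi\ge0$ implies $|\theta|^2\le8\pi^2/3$. If $\theta_1\le4\pi/3$, then
\[
 |\theta|^2\le\theta_1^2+\theta_1\theta_2\le2\pi\theta_1\le8\pi^2/3.
\]

Otherwise put $\psi=2\pi-\theta_1<2\pi/3$ and $a=\cos(\psi/2)=-c_1>1/2$. From now on we use only that $c_2,c_3,c_4\in[a,1]$. Move two of the numbers $c_2^2,c_3^2,c_4^2$ apart, keeping their sum fixed. This lowers their product, so $\chi$ does not decrease. Nor does $|\theta|^2$, since $\arccos^2$ is convex. We may therefore assume that $(c_2,c_3,c_4)$ is $(a,a,c)$, $(c,1,1)$ or $(a,c,1)$, with $a\le c\le1$.

In the first case $\chi=12a^2+4c^2-5-16a^3c$ is convex in $c$. Its values at $c=a$ and $c=1$ are $-(4a^2-2)^2-1$ and $-(2a-1)^2(4a+1)$. Both are negative, so this case does not occur.

In the second case $\chi=4a^2+4c^2+3-16ac$ decreases in $c$. Thus $0\le\chi\le3-8a^2$, which forces $\psi>\pi/2$. Consequently $|\theta|^2\le(2\pi-\psi)^2+\psi^2\le5\pi^2/2$.

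In the third case $\chi=(2c-1)(2c+1-8a^2)$. Hence $2c\ge8a^2-1=3+4\cos\psi$, and again $\psi>\pi/2$. Write $\psi=2\pi/3-\varepsilon$ and $c=\cos(\pi/3-\eta)$, with $0<\varepsilon<\pi/6$ and $0<\eta\le\pi/3$. Then
\[
 1+\sqrt3\sin\eta\ge2c\ge3-2\cos\varepsilon+2\sqrt3\sin\varepsilon\ge1+\sqrt3\sin2\varepsilon.
\]
So $\eta\ge2\varepsilon$, and
\[
 |\theta|^2\le\Bigl(\frac{4\pi}3+\varepsilon\Bigr)^2+\Bigl(\frac{2\pi}3-\varepsilon\Bigr)^2+\Bigl(\frac{2\pi}3-4\varepsilon\Bigr)^2
 =\frac{8\pi^2}3-4\pi\varepsilon+18\varepsilon^2<\frac{8\pi^2}3.\qedhere
\]
\end{proof}

Each entry of Table~\ref{tab:flags} is the squared covering radius of the weight lattice of a simply laced diagram. For $B_n$, $F_4$ and $G_2$ the diagrams are $D_{n+1}$, $E_6$ and $D_4$, which fold onto them. The lower bound for $C_n$ is likewise the value for $A_{2n-1}$, and it is exact for $C_1=A_1$ and $C_2=B_2$. We have not proved that it is exact for $n\ge3$.

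\end{document}
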